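\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{\rlap{\,/}#1}
\newcommand{\GeV}{\,\mathrm{GeV}}

\title{Neutral Inert Scalar Signatures with $b$-jets\\
       at Future e$^+$e$^-$ Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Inert Doublet Model contains a stable neutral scalar $H$, which can
be produced with its partner $A$ in $e^+e^-\to AH$. In the dimuon
channel, the projected discovery reach in $m_A+m_H$ is 330\,GeV at a
500\,GeV collider and at most 550\,GeV at CLIC. We consider the decay
$A\to HZ^\star\to Hb\bar b$ instead. Compared with muons, the signal is
4.5 times larger and the virtual-photon background is three times
smaller. We derive a lower bound on the signal, including initial state
radiation and beamstrahlung, and an upper bound on the $W$-fusion
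background, valid at tree level and at leading power in $1/\sqrt s$. For
$m_A-m_H=50$\,GeV, an assumed reconstruction and double-tag efficiency
of 50\%, and the luminosities of the dimuon studies, the $5\sigma$ reach
with unpolarised beams extends to 440\,GeV at $\sqrt s=500$\,GeV and to
900\,GeV at 1.5\,TeV. With $+80\%$ electron polarisation it extends to
1050\,GeV at 1.5\,TeV and to 1300\,GeV at 3\,TeV. These are analytic,
parton-level projections. For each of them we give the increase of the
background that it can tolerate.
\end{abstract}

\section{Inert Doublet Model scenarios}

The Inert Doublet Model (IDM)~\cite{DM,Barbieri} adds to the Standard
Model (SM) a second scalar doublet, odd under an unbroken $Z_2$ symmetry.
The new states $H$, $A$ and $H^\pm$ have no Yukawa couplings. The
lightest of them, taken to be $H$, is a dark matter candidate. The rate
of $e^+e^-\to AH$ and the kinematics of the subsequent decay are fixed by
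the gauge couplings and by
\[
 \Sigma=m_A+m_H,\qquad \Delta=m_A-m_H .
\]
We consider splittings of about 40--60\,GeV and $m_{H^\pm}\ge m_A$, so
that $A\to HZ^\star$ is the only tree-level decay of $A$.

Two benchmark points of this type are taken from~\cite{bench}: HP15, with
$(m_H,m_A,m_{H^\pm})=(357.6,\,400.0,\,402.6)$\,GeV, and HP3, with
$(560.0,\,616.3,\,633.5)$\,GeV. To determine the reach we also vary
$\Sigma$ at fixed $\Delta=50$\,GeV. The scan of theoretical and
experimental constraints of~\cite{bench} is not repeated here.

\section{Analysis strategy}

The discovery potential for $AH$ production in the $\mu^+\mu^-$ channel
was summarised in~\cite{source}. It extends to $\Sigma=330$\,GeV with
1\,ab$^{-1}$ at 500\,GeV and to 450\,GeV with 2.5\,ab$^{-1}$ at 1.5\,TeV,
with little gain from 5\,ab$^{-1}$ at 3\,TeV. Training a separate
classifier for each benchmark gives 550\,GeV at CLIC~\cite{CLICidm}. A
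detector-level study for FCC-ee at 365\,GeV reaches
$\Sigma\approx330$\,GeV~\cite{FCC}, and a recent dilepton study for a
3\,TeV muon collider covers benchmarks up to
$\Sigma\approx720$\,GeV~\cite{MuC}. Hadronic $Z^{(\star)}$ decays were
considered for light inert scalars in~\cite{Aoki,Hashemi}. For the
charged scalars, the semi-leptonic channel gives a reach of about
1\,TeV~\cite{Klamka}.

At high energies, soft fermion pairs with missing energy are produced by
radiation of a virtual photon in $e^+e^-\to\nu_e\bar\nu_e$, whose cross
section does not fall with $s$. This background scales with $N_cQ_f^2$,
and the signal scales with BR$(Z\to f\bar f)$. Both factors favour $b$
quarks, so we study
\[
 e^+e^-\to AH\to HH\,b\bar b .
\]
We work at tree level with massless $b$ quarks. The inputs are
$G_F=1.1664\times10^{-5}\GeV^{-2}$, $m_W=80.4$\,GeV, $m_Z=91.19$\,GeV,
$m_t=172.5$\,GeV, $s_W^2=0.231$, $\alpha=1/128$ and
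BR$(Z^\star\to b\bar b)=0.15$.

\subsection*{Event selection}

Let the $b\bar b$ pair have four-momentum $q$, mass $M$, energy $E$,
transverse momentum $q_T$ and rapidity $y$, and let $m_T^2=M^2+q_T^2$.
In the rest frame of $A$ its energy and momentum are
\[
 E^*=M\cosh\eta^*=\frac{\Sigma\Delta+M^2}{\Sigma+\Delta},
 \qquad p^*=M\sinh\eta^* .
\]
In a collision at energy $\sqrt{s'}\le\sqrt s$, the boost $\eta$ of $A$
in the $AH$ frame is given by
\[
 \cosh\eta(s')=\frac{s'+\Sigma\Delta}{\sqrt{s'}\,(\Sigma+\Delta)} .
\]
We use the energy endpoints of the decay (see also~\cite{Aoki}),
\[
 E_+(s')=M\cosh\big(\eta^*+\eta(s')\big),\qquad
 E_-=M\cosh\big(\max\{\eta^*-\eta(s),0\}\big).
\]
Events are required to have two $b$-tagged jets, no other activity above
10\,mrad from the beams (the inner edge of the forward calorimeter
of~\cite{CLICdet}), and
\begin{equation}
 18\GeV<M<42\GeV,\qquad q_T>q_0,\qquad E_-<E<E_+(s).
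 \label{eq:cuts}
\end{equation}
We take $q_0=15$\,GeV at 500\,GeV and 1.5\,TeV, and $q_0=30$\,GeV at
3\,TeV, and write $m_0^2=M^2+q_0^2$.

If all undetected particles stay within 10\,mrad of the beams, then
$q_T\le0.01\sqrt s\le q_0$. At parton level the selection therefore
removes $\gamma\gamma\to b\bar b$ and $e^+e^-\to b\bar b(\gamma)$. The
energy cut removes no signal, whatever the radiation from the beams. The
system recoiling against $A$ has mass at least $m_H$, so the boost of $A$
in the laboratory cannot exceed $\eta(s)$.

\subsection*{Signal}

The production cross section is
\begin{equation}
 \sigma(s')=\frac{G_F^2m_Z^4\,[1+(1-4s_W^2)^2]}{96\pi}\;
 \frac{s'}{(s'-m_Z^2)^2}
 \left[\Big(1-\frac{\Sigma^2}{s'}\Big)
       \Big(1-\frac{\Delta^2}{s'}\Big)\right]^{3/2},
 \label{eq:sigma}
\end{equation}
where the first factor equals 12.2\,fb\,TeV$^2$. Electron polarisation
$P$ multiplies it by $1-0.151P$. The decay rate is
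$d\Gamma/dM^2\propto p^{*3}/(m_Z^2-M^2)^2$. Neglecting
$M^2/\Sigma^2\lesssim0.01$, the normalised mass distribution is
\begin{equation}
 \rho(M)=\frac{5M\,(1-M^2/\Delta^2)^{3/2}}
              {N\Delta^2\,(1-M^2/m_Z^2)^2},\qquad
 N=\sum_{n\ge0}\frac{(n+1)!\,\Gamma(7/2)}{\Gamma(n+7/2)}
   \Big(\frac{\Delta}{m_Z}\Big)^{2n}.
 \label{eq:rho}
\end{equation}
For $\Delta=42.4$, 50 and 56.3\,GeV one has $N=1.145$, 1.216 and 1.295.

The $q_T$ cut is invariant under longitudinal boosts, so its efficiency
can be found in the $AH$ frame. There the direction of $A$ has density
$1-P_2(\cos\Theta)$, where $P_2$ is the Legendre polynomial, and the
decay is isotropic in the rest frame of $A$. At fixed $M$, the energy $E$
is thus uniform between $M\cosh(\eta^*-\eta)$ and $M\cosh(\eta^*+\eta)$.
Its value fixes the angle $\psi$ between $\vec q$ and $A$. By the
addition theorem, the polar angle of $\vec q$ has density
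$1-P_2(\cos\psi)P_2(\cos\theta)$.

For $E>m_0$ the cut reads $|\cos\theta|<c$, with
$c^2=1-q_0^2/(E^2-M^2)$. Since $P_2\ge-1/2$, it is passed with
probability
\[
 c+\tfrac12P_2(\cos\psi)\,c\,(1-c^2)\;\ge\;\tfrac14c\,(3+c^2)\;\ge\;c^2 .
\]
Set $c^2=0$ for $E<m_0$, so that $c^2$ is non-decreasing in $E$. In every
collision with $x\sqrt s\le\sqrt{s'}\le\sqrt s$, the two ends of the
uniform distribution are at least $E_-$ and $E_x\equiv E_+(x^2s)$,
respectively. The efficiency is therefore at least the average of $c^2$
over $[E_-,E_x]$:
\begin{equation}
 \epsilon(M,x)=\frac{1}{E_x-E_-}
 \left[E_x-E_L-\frac{q_0^2}{2M}
 \ln\frac{(E_L+M)(E_x-M)}{(E_L-M)(E_x+M)}\right],\qquad
 E_L=\max\{E_-,m_0\}.
 \label{eq:eff}
\end{equation}

Next we include the energy spectrum of the collisions. The probability
that initial state radiation (ISR) removes less than a fraction $u$ of
the squared collision energy is~\cite{KF}
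\[
 R(u)=u^\beta\big(1+\tfrac34\beta\big)-\beta u\big(1-\tfrac14u\big).
\]
We use $\beta=0.14$ throughout. This is the value at 3\,TeV, and it
overestimates the radiation at lower energies.

At 3\,TeV CLIC, beamstrahlung leaves 36\%, 57\%, 69\% and 76.8\% of the
luminosity above $z_j=0.99$, 0.9, 0.8 and 0.7 times the nominal
energy~\cite[Table 4]{CLICdet}. We apply the same fractions at 1.5\,TeV,
where beamstrahlung is weaker. At 500\,GeV we keep only the 58\% of the
ILC luminosity above $z_1=0.99$~\cite{ILC}. Let $f_j$ be the fraction in
the bin with lower edge $z_j$. Moving each bin to its lower edge gives
\[
 \mathrm{Prob}\big(\sqrt{s'}>x\sqrt s\big)\ge
 \sum_{z_j>x}f_j\,R(1-x^2/z_j^2).
\]
After rounding down, we obtain the following lower bounds $\Phi_k$ on
this probability at $x=x_k$:
\begin{center}
\begin{tabular}{c|cccc|cc}
 & \multicolumn{4}{c|}{1.5 and 3\,TeV} & \multicolumn{2}{c}{500\,GeV}\\
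\hline
$x_k$    & 0.95 & 0.85 & 0.75 & 0.65 & 0.98 & 0.96\\
$\Phi_k$ & 0.27 & 0.48 & 0.61 & 0.71 & 0.36 & 0.42
\end{tabular}
\end{center}

The cross section \eqref{eq:sigma} has a single maximum, so its minimum
over an energy interval lies at one of the ends. Every collision with
$\sqrt{s'}>x_k\sqrt s$ thus has an accepted cross section of at least
\[
 h_k=\min\{\sigma(s),\sigma(x_k^2s)\}
     \int_{18\GeV}^{42\GeV}dM\,\rho(M)\,\epsilon(M,x_k),
\]
with $h_k=0$ below threshold. The $h_k$ do not increase with $k$.
Summation by parts then shows that the accepted $AH$ cross section,
averaged over the spectrum, is at least
\begin{equation}
 \sigma_S=\sum_k(\Phi_k-\Phi_{k-1})\,h_k,\qquad \Phi_0=0 .
 \label{eq:sigS}
\end{equation}

\subsection*{Continuum background}

Consider $e^-(p_1)\,e^+(p_2)\to\nu_e\bar\nu_e\,b(k_1)\,\bar b(k_2)$ for
$\sqrt s\gg m_W,E$. Only the diagrams with $t$-channel $W$ exchange
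survive in this limit. Three of them contain a virtual photon, five
contain a virtual $Z$, and one has a top quark exchanged between the two
$W$ bosons. We keep all nine, and drop terms of relative order
$m_W/\sqrt s$ or $E/\sqrt s$. The method is that of high-energy
factorisation~\cite{CCH}, and the current \eqref{eq:C} below is the known
massive Lipatov vertex~\cite{KLF,BLP}. We use them to obtain a simple
bound on the complete rate.

The two $W$ bosons carry momenta $q_i=\xi_ip_i+t_i$, where $t_i$ is
transverse, $q=q_1+q_2$ and $\xi_1\xi_2s=m_T^2$. Their propagator
denominators are $D_i=|\vec t_i|^2+m_W^2$, and the lepton currents reduce
to $2p_i^\mu$. The $WW\gamma$ vertex, contracted with
$p_1^\mu p_2^\nu/(p_1\cdot p_2)$, gives $t_1-t_2-\xi_1p_1+\xi_2p_2$.
Emission from the beams adds
$D_1p_1/(p_1\cdot q)-D_2p_2/(p_2\cdot q)$. The sum is
\begin{equation}
 C=t_1-t_2+\Big(\frac{2D_1}{m_T^2}-1\Big)\xi_1p_1
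          -\Big(\frac{2D_2}{m_T^2}-1\Big)\xi_2p_2 .
 \label{eq:C}
\end{equation}
Using $|\vec t_1-\vec t_2|^2+q_T^2=2|\vec t_1|^2+2|\vec t_2|^2$, one finds
\begin{equation}
 q\cdot C=0,\qquad -C^2=\frac{4D_1D_2}{m_T^2}-(4m_W^2-M^2).
 \label{eq:C2}
\end{equation}

For the $Z$ boson, emission from a beam particle and from its neutrino
combine into the difference of their couplings. This has magnitude
$gc_W$, as does the $WWZ$ coupling, so the same current $C$ appears. The
amplitude for quark chirality $h=L,R$ is $g^2s\,T_h/(D_1D_2)$, with
\begin{equation}
 T_h=\frac{e^2Q_b}{M^2}\,\kappa_h\,\bar u(k_1)\sla{C}P_hv(k_2)
     +\delta_{hL}\frac{g^2}{2}\,n,
 \qquad
 \kappa_R=\frac{m_Z^2}{m_Z^2-M^2},\quad
 \kappa_L=\frac{m_Z^2-3M^2/(2s_W^2)}{m_Z^2-M^2}.
 \label{eq:T}
\end{equation}
The factors $\kappa_h$ follow from adding the photon term $e^2Q_b/M^2$
and the $Z$ term $g^2(T_3-Q_bs_W^2)/(M^2-m_Z^2)$. Up to a phase, the
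top-exchange term is
\[
 n=\frac2s\,
   \frac{\bar u(k_1)\,\sla{p}_1\sla{k}\,\sla{p}_2P_Lv(k_2)}{k^2-m_t^2},
 \qquad k=k_1-q_1 .
\]

We first bound $n$. Let $w=4(p_1\cdot k_1)(p_2\cdot k_2)/s$. Then
$k^2=-w-k_T^2$, and the spinor trace gives
\[
 |n|^2=\frac{4wk_T^2}{(k_T^2+w+m_t^2)^2}\le\frac{w}{w+m_t^2}.
\]
Denote by $\langle\,\cdot\,\rangle$ the average over directions in the
rest frame of the pair. From
$\langle k_1^\mu k_2^\nu\rangle=(M^2g^{\mu\nu}+2q^\mu q^\nu)/12$ we get
$\langle w\rangle=(M^2+m_T^2)/6$. All the scenarios considered below have
$m_T\le E_+(s)<250$\,GeV. By concavity,
\begin{equation}
 \langle|n|^2\rangle\le
 \frac{\langle w\rangle}{\langle w\rangle+m_t^2}<0.27 .
 \label{eq:n}
\end{equation}

At fixed $q$, define the norm
\[
 \|X\|^2=\frac{m_W^2}{\pi}\int d^2t_1\,
         \frac{\langle|X|^2\rangle}{(D_1D_2)^2}.
\]
The neutrino phase space is $d^2t_1/(8\pi^2s)$, and that of the quark
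pair is $dM^2\,dy\,dq_T^2/(256\pi^4)$. For unpolarised beams, summing
over colours,
\begin{equation}
 \frac{d\sigma}{dM^2\,dy\,dq_T^2}
 =\frac{3\sigma_0}{256\pi^4}\sum_h\|T_h\|^2,\qquad
 \sigma_0=\frac{G_F^2m_W^2}{2\pi}=54.5\,\mathrm{pb}.
 \label{eq:dsig}
\end{equation}
Here $\sigma_0$ is the high-energy limit of the
$e^+e^-\to\nu_e\bar\nu_e$ cross section.

Since $\langle|\bar u\sla{C}P_hv|^2\rangle=-\frac23M^2C^2$,
Eq.~\eqref{eq:C2} gives
$\|\bar u\sla{C}P_hv\|^2=8M^2F/(3m_T^2)$, where
\[
 F=\frac{m_W^2}{\pi}\int\frac{d^2t_1}{D_1D_2}-V,\qquad
 V=\frac{m_T^2}{4}\,(4m_W^2-M^2)\,\|1\|^2 .
\]
Both $F$ and $V$ are non-negative. By the Cauchy--Schwarz inequality,
$\int d^2t_1/(D_1D_2)\le\pi/m_W^2$, and hence
\begin{equation}
 F+V\le1 .
 \label{eq:FV}
\end{equation}

We now express squared norms in units of $8e^4Q_b^2/(3M^2m_T^2)$. The
first term of \eqref{eq:T} contributes $\kappa_h^2F$. By \eqref{eq:n},
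the second term contributes at most $\tau V$, with
\[
 \tau=0.27\,\frac{3M^2}{8s_W^4Q_b^2\,(4m_W^2-M^2)}
     =\frac{17.1\,M^2}{4m_W^2-M^2}.
\]
The triangle inequality covers their interference:
\[
 \sum_h\|T_h\|^2\le\kappa_R^2F+
 \big(|\kappa_L|\sqrt F+\sqrt{\tau V}\big)^2 .
\]
The right-hand side is a quadratic form in $(\sqrt F,\sqrt V)$, with
trace $\Lambda=\kappa_R^2+\kappa_L^2+\tau$ and determinant
$\kappa_R^2\tau$. By \eqref{eq:FV} it does not exceed its larger
eigenvalue, which we call $2G$. Inserting this in \eqref{eq:dsig},
\begin{equation}
 d\sigma\le\frac{\alpha^2\sigma_0}{9\pi^2}\,G(M)\,
 \frac{dM^2}{M^2}\,\frac{dq_T^2}{m_T^2}\,dy,\qquad
 G(M)=\frac{\Lambda+\sqrt{\Lambda^2-4\kappa_R^2\tau}}{4},
 \label{eq:bound}
\end{equation}
with $\alpha^2\sigma_0/(9\pi^2)=0.0375$\,fb. This bound is independent of
the collision energy and invariant under longitudinal boosts, so it is
unchanged by averaging over ISR and beamstrahlung.

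It remains to integrate over the region \eqref{eq:cuts}. Define
$\cosh U_+=E_+(s)/m_0$ and $\cosh U_-=E_L/m_0$. Since $E=m_T\cosh y$, the
integral of $dy\,dq_T^2/m_T^2$ equals $J(U_+)-J(U_-)$, where
\[
 J(U)=4\int_0^Uu\tanh u\,du
 =2U^2-\frac{\pi^2}{6}+4U\ln\big(1+e^{-2U}\big)
  -2\,\mathrm{Li}_2\big(-e^{-2U}\big).
\]
The accepted continuum cross section is therefore at most
$0.0375\,\mathrm{fb}\times I$, with
\begin{equation}
 I=\int_{18\GeV}^{42\GeV}\frac{2\,dM}{M}\,G(M)\,
   \big[J(U_+)-J(U_-)\big].
 \label{eq:I}
\end{equation}

\subsection*{Higgs background and significance}

A background of similar size comes from $e^+e^-\to\nu\bar\nu h$, followed
by $h\to ZZ^\star\to\nu\bar\nu b\bar b$. With
BR$(h\to ZZ^\star)=2.64\%$~\cite{YR4}, the branching ratio of this chain
is $2\times0.0264\times0.20\times0.15=1.6\times10^{-3}$. In half of these
decays the $b\bar b$ pair is the heavier of the two pairs, and it then
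lies below 42\,GeV only if both bosons are far off shell. We neglect that
possibility and count \emph{all} of the other half as accepted, without
applying the cuts.

For the production cross section we take $\sigma_h=0.10$, 0.30 and
0.43\,pb at 0.5, 1.5 and 3\,TeV. These values are rounded upwards and
include $Zh$ production with $Z\to\nu\bar\nu$. For comparison, the event
numbers of~\cite{CLICHiggs}, which include the beam spectra, correspond
to 0.247\,pb at 1.4\,TeV and 0.415\,pb at 3\,TeV.

Both $W$-fusion backgrounds scale with $1-P$. For an integrated
luminosity $\mathcal L$, a lower bound $S$ on the signal and an upper
bound $B$ on the background are
\begin{equation}
 S=\varepsilon\mathcal L\,(1-0.151P)\times0.15\,\sigma_S,\qquad
 B=\varepsilon\mathcal L\,(1-P)
   \big(0.0375\,\mathrm{fb}\times I+8\times10^{-4}\,\sigma_h\big).
 \label{eq:SB}
\end{equation}
Here $\varepsilon$ is the probability that both jets are reconstructed
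and tagged and that the event survives the veto. We \emph{assume}
$\varepsilon=0.5$ for signal and background, which corresponds for
example to 80\% tagging efficiency per jet and 80\% acceptance.

The local statistical significance is computed as
$\mathcal Z=S/\sqrt{S+B}$, as in~\cite{Klamka}. It increases with $S$,
decreases with $B$ and scales as $\sqrt\varepsilon$. We also quote
\[
 K=\frac{S^2/25-S}{B},
\]
the factor by which the total background may exceed $B$ before
$\mathcal Z$ falls to 5.

\section{Results}

All numbers below are evaluations of Eqs.~\eqref{eq:sigS}, \eqref{eq:I}
and \eqref{eq:SB}; no events were simulated. The integrals over $M$ are
computed with Simpson's rule at $M=18$, 30 and 42\,GeV.

The steps of the calculation for $\sqrt s=3$\,TeV, $\Sigma=1300$\,GeV and
$\Delta=50$\,GeV are shown in Table~\ref{tab:ex}. The four integrals of
$\rho\,\epsilon$ are 0.524, 0.501, 0.472 and 0.428, and the smaller cross
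section is $\sigma(s)=0.994$\,fb in each case. This gives
$\sigma_S=0.349$\,fb. The background integral is $I=11.2$, so the
continuum and Higgs terms are 0.42\,fb and 0.34\,fb. For 5\,ab$^{-1}$ and
$P=+0.8$ we obtain $S=115$, $B=382$ and $\mathcal Z=5.2$. Halving the
integration step lowers $I$ by 1.5\%. It changes the integral of $\rho$
by 0.1\% in this example and by 2\% for HP15.

\begin{table}[tb]
\centering
\begin{tabular}{l|ccc}
\hline
$M$ [GeV] & 18 & 30 & 42\\
\hline
$E^*$ [GeV]    & 48.4 & 48.8 & 49.5\\
$p^*$ [GeV]    & 44.9 & 38.5 & 26.1\\
$E_-$ [GeV]    & 18.4 & 30.0 & 42.0\\
$E_+(s)$ [GeV] & 198.3 & 186.4 & 163.0\\
$m_0$ [GeV]    & 35.0 & 42.4 & 51.6\\
\hline
$G$      & 0.89 & 0.73 & 1.08\\
$J(U_+)$ & 10.16 & 7.83 & 5.20\\
\hline
$\rho$ [GeV$^{-1}$] & 0.0260 & 0.0318 & 0.0178\\
$\epsilon(M,0.95)$ & 0.762 & 0.769 & 0.751\\
$\epsilon(M,0.85)$ & 0.731 & 0.737 & 0.713\\
$\epsilon(M,0.75)$ & 0.689 & 0.694 & 0.661\\
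$\epsilon(M,0.65)$ & 0.629 & 0.631 & 0.583\\
\hline
\end{tabular}
\caption{Intermediate values for $\sqrt s=3$\,TeV, $\Sigma=1300$\,GeV and
$\Delta=50$\,GeV. In this example $U_-=0$. The values of $G$ are the same
for all scenarios.}
\label{tab:ex}
\end{table}

\begin{table}[tb]
\centering
\begin{tabular}{cc|lc|cc|cccc|cc}
\hline
$\sqrt s$ & $\mathcal L$ & $\Sigma$ & $\Delta$ & $\sigma_S$ & $I$ &
\multicolumn{4}{c|}{$P=0$} & \multicolumn{2}{c}{$P=+0.8$}\\
{[TeV]} & [ab$^{-1}$] & [GeV] & [GeV] & [fb] & &
$S$ & $B$ & $\mathcal Z$ & $K$ & $\mathcal Z$ & $K$\\
\hline
0.5 & 1   & 400        & 50   & 2.34  & 5.12 & 175 & 136  & 9.9 & 7.7 & & \\
0.5 & 1   & 440        & 50   & 1.01  & 3.84 & 76  & 112  & 5.5 & 1.4 & & \\
\hline
1.5 & 2.5 & 758 (HP15) & 42.4 & 1.34  & 9.59 & 251 & 750  & 7.9 & 3.0 & 11.5 & 11\\
1.5 & 2.5 & 900        & 50   & 0.949 & 9.82 & 178 & 760  & 5.8 & 1.4 & 8.9 & 5.4\\
1.5 & 2.5 & 1050       & 50   & 0.474 & 7.87 & 89  & 669  & 3.2 & --  & 5.4 & 1.2\\
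\hline
3   & 5   & 1176 (HP3) & 56.3 & 0.368 & 14.2 & 138 & 2190 & 2.9 & --  & 5.1 & 1.1\\
3   & 5   & 1300       & 50   & 0.349 & 11.2 & 131 & 1910 & 2.9 & --  & 5.2 & 1.1\\
\hline
\end{tabular}
\caption{Lower bounds on the parton-level significance $\mathcal Z$ in
the $b\bar b$ channel, for $\varepsilon=0.5$. The tolerated background
factor $K$ is shown when $\mathcal Z>5$.}
\label{tab:res}
\end{table}

The significances for all scenarios are collected in
Table~\ref{tab:res}. With unpolarised beams, the discovery reach in
$m_A+m_H$ extends to at least 440\,GeV at $\sqrt s=500$\,GeV and to at
least 900\,GeV at 1.5\,TeV. The best dimuon results for the same energies
and luminosities are 330\,GeV and 550\,GeV~\cite{source,CLICidm}.

With $+80\%$ electron polarisation, the reach extends to at least
1050\,GeV at 1.5\,TeV and 1300\,GeV at 3\,TeV. The last value is 2.4
times the previous CLIC reach in the neutral channel. These two numbers
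assume that the full luminosity is collected with right-handed electrons,
whereas the CLIC baseline favours left-handed running. At 3\,TeV the
bounds do not establish a discovery of these scenarios without
polarisation. The benchmarks HP15 and HP3, both beyond the dimuon reach,
exceed $5\sigma$, the first one already with unpolarised beams.

Several choices in the derivation lower the quoted significance. At least
29\% of the luminosity is discarded for the signal, no cuts are applied
to the Higgs background, and the jet angles are not used. Additional
signal from $W$-fusion production of $AH$~\cite{MuC} is not counted
either.

Other effects act in the opposite direction and are not covered by the
bounds. Power corrections to \eqref{eq:bound}, including the $s$-channel
diagrams, are most relevant at 500\,GeV. For orientation, the exact
$W$-exchange cross section for $e^+e^-\to\nu_e\bar\nu_e$ is 0.86, 0.97
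and 0.99 times $\sigma_0$ at the three energies. QCD and electroweak
corrections are omitted. So are mistagged charm and light jets,
mismeasured $Z\to b\bar b$, $h\to b\bar b$ and $\gamma\gamma\to b\bar b$
events, and overlaid $\gamma\gamma\to$\,hadrons, which are known to
affect soft jets at CLIC~\cite{Klamka}. A detector simulation is needed
to assess these contributions, and $K$ indicates the room left for them.
The margin is small at the highest masses, but the improvement over the
dimuon channel does not depend on it. The discovery of
$\Sigma=400$\,GeV at 500\,GeV tolerates a background seven times larger
than the bound. At 1.5\,TeV the factors are three for HP15 with
unpolarised beams and five for $\Sigma=900$\,GeV with polarisation.

The result applies to the neutral channel and to intermediate mass
splittings. It does not improve the reach for charged scalars or at 250
and 380\,GeV. For $m_{H^\pm}\approx m_A$, the mass range found here is
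also accessible to the semi-leptonic $H^+H^-$ search~\cite{Klamka}, and
the $b\bar b$ channel would then provide the direct evidence for the
second neutral state.

\end{document}
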